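\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\newtheorem*{thmS}{Theorem \ref{thm:sch}}
\newtheorem*{thmG}{Theorem \ref{thm:main}}
\newtheorem*{thmH}{Theorem \ref{thm:homotopy}}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\C{\mathbb C}
\newcommand{\nbf}[1]{\medskip\noindent\textbf{#1}}

\begin{document}
\title[Scharlemann's manifolds via annulus twists]
{A standardization of Scharlemann's manifolds via annulus twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that all Scharlemann's manifolds are standard, which answers a question of Tange.
More generally, let $Y$ be a homology sphere of Heegaard genus two and $\gamma$ a core of one of the handlebodies.
We show that surgery on $S^1\times Y$ along any loop over $\gamma$ gives the same manifold as a surgery on $S^1\times S^3$.
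The main tool is a sufficient condition for two homotopic knots to be related by two local moves which preserve these 4-manifolds.
\end{abstract}
\maketitle

\section{Introduction}

Surgery on a loop is the simplest way to kill an element of the fundamental group of a 4-manifold.
Scharlemann \cite{S} applied it to $S^1\times\Sigma$, where $\Sigma$ is the Poincar\'e homology sphere, and found a fake homotopy structure on $S^1\times S^3\,\#\,S^2\times S^2$.
Every non-central element $\gamma$ of $\pi_1(\Sigma)$ is a normal generator.
The manifolds obtained by surgery on $\{pt\}\times\gamma$, with either framing, are called \emph{Scharlemann's manifolds}.

Akbulut \cite{Ak} proved that the spin manifold associated to one conjugacy class is diffeomorphic to $S^1\times S^3\,\#\,S^2\times S^2$.
Tange \cite{T} extended this to the case where $\Sigma$ is replaced by $-1$-surgery on any knot and $\gamma$ is the meridian.
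He also treated further cases in $\Sigma$, and asked about five spin manifolds which his method did not reach (see the last question of the arXiv version of \cite{T}).

\nbf{Question.} Are all Scharlemann's manifolds standard?

\medskip
Our first result is an affirmative answer.

\begin{thmS}
Every Scharlemann's manifold is diffeomorphic to $S^1\times S^3\,\#\,S^2\times S^2$ if it is spin, and to $S^1\times S^3\,\#\,\mathbb{CP}^2\,\#\,\overline{\mathbb{CP}}{}^2$ otherwise.
\end{thmS}

The phenomenon is not special to $\Sigma$. Our second result is the following.

\begin{thmG}
Let $Y=H\cup V$ be a genus two Heegaard splitting of a closed oriented 3-manifold.
Let $\gamma$ be a primitive element of the free group $\pi_1(V)$ which generates $H_1(Y)$.
Let $Z\to Y$ be a principal circle bundle and $\ell\subset Z$ a loop whose projection is homotopic to $\gamma$.
Then surgery on $\ell$, with either framing, gives a manifold which is also obtained from $S^1\times S^3$ by surgery on a loop.
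\end{thmG}

For example, let $Y$ be any homology sphere of Heegaard genus two, $\gamma$ any primitive element, and $Z=S^1\times Y$.
If $\ell$ has degree $0$ in the $S^1$-direction, then we obtain one of the two standard manifolds in Theorem \ref{thm:sch}.
If $\ell$ has degree $1$, then we obtain a homotopy 4-sphere, and it is diffeomorphic to $S^4$.
In particular, $\Z\times\pi_1(Y)$ is the group of a smooth fibered 2-knot in the standard $S^4$ whose Gluck twist is standard.

We outline the proofs.
As in Plotnick \cite{P}, each of these manifolds is the union of a Montesinos twin and a circle bundle over a knot exterior.
Abe and Tange \cite{AT} standardized homotopy 4-balls by recognizing an annulus twist as a log transformation, which is trivial by Gompf's lemma \cite{G} because its direction bounds a suitably framed disk (see also \cite{Na}).
We follow this idea.
Two disks in the twin show that certain log transformations are trivial, and these change the knot by two local moves.
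The first is Nakanishi's 4-move, and the second passes a band through itself.
An annulus twist is a canceling pair of such moves, and it alters a band by a commutator.
These commutators turn the group generated by the meridians into a nilpotent group.
This leads to the following.

\begin{thmH}
Let $K$ be a knot in a closed oriented 3-manifold $Y$.
Suppose that $K$ generates $H_1(Y)$, and that $\pi_1(Y)$ is generated by $K$ and one more element.
Then every knot homotopic to $K$ is related to $K$ by the two moves.
\end{thmH}

We can therefore change the knot by a homotopy in one Dehn filling of its exterior, pass to another filling, and repeat.
The complex of cycles of Bestvina, Bux and Margalit \cite{BBM} shows that in genus two this process reaches a solid torus.

The idea of capping a planar surface by two oppositely framed vanishing disks is due to Tange \cite{T}.
In a remark there, he states that knot surgery along a knot in $S^3$ is trivial in the presence of two opposite vanishing cycles.
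His argument uses three disjoint disks, while we have only two, and we do not use that statement.
Lemma \ref{lem:planar} is close to Iwase's comparison of Gluck twists with torus surgeries \cite{I}, which Naylor and Schwartz \cite{NS} applied to roll spun knots.
The passage from self-crossings to nilpotency is modeled on Milnor \cite{Mi} and on Freedman and Krushkal \cite{FK}.

Section 2 contains definitions.
In Section 3, we show that the two moves preserve our 4-manifolds.
In Section 4, we study bands by annulus twists.
Theorem \ref{thm:homotopy} is proved in Section 5, and the other two theorems in Section 6.
Section 7 contains two questions which we could not answer.

\nbf{Notations.}
Manifolds are smooth and oriented, and $\approx$ means diffeomorphic.
We denote a tubular neighborhood of $K$ by $\nu(K)$.
We write $[a,b]=aba^{-1}b^{-1}$, and $\gamma_k(N)$ for the lower central series of a group $N=\gamma_1(N)$.

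\section{Preliminary}

\nbf{Annulus twist.}
Let $A$ be an annulus in a 3-manifold.
Perform surgeries on its boundary components with coefficients $1/n$ and $-1/n$ relative to the framing given by $A$.
The result is the original manifold, by a diffeomorphism supported near $A$ \cite{Os}.
An arc which crosses $A$ is wrapped $n$ times around the core of $A$.
This is the \emph{$n$-fold annulus twist}.

\nbf{Two moves.}
Let $K$ be a knot in a closed 3-manifold $Y$.
A \emph{slab} is an embedded $D\times[0,1]$, where $D$ is a disk, which meets $K$ in two vertical arcs.
The arcs may be oriented in either way.
Put $D_t=D\times\{t\}$.
\begin{itemize}
\item[(I)] Give $K$ two full twists along the disk $D_{1/2}$ of a slab.
\item[(II)] Give $K$ one full twist along a disk $E$ such that, for some slab, $E$ contains $D_0\cup D_1$ in its interior and is otherwise disjoint from $K$ and the slab.
\end{itemize}
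Twists of both signs are allowed.
Equivalently, we perform $\pm1/2$-surgery on $\partial D_{1/2}$ or $\pm1$-surgery on $\partial E$.
We write $K\sim K'$ if $K$ and $K'$ are related by these moves and isotopies.

\nbf{Twins.}
For small $\varepsilon>0$, the \emph{twin} is
\[P=\{(z_1,z_2,h)\in S^4\subset\C^2\times\R\mid |z_1z_2|\le\varepsilon\}.\]
Its boundary is a 3-torus.
Let $e_1,e_2\in H_1(\partial P)$ be the orbits of the rotations of $z_1$ and $z_2$.
They span the kernel $\Lambda$ of $H_1(\partial P)\to H_1(P)$.
We use the following facts \cite{Mo,P}.
\begin{itemize}
\item[(P1)] Surgery on $T^2\times D^2$ along an essential simple curve in $T^2\times\{0\}$, with either framing, gives $P$. Here $e_1$ is $\{pt\}\times\partial D^2$ and $e_2$ is a push-off of the curve.
\item[(P2)] The automorphisms $e_1\leftrightarrow e_2$, $e_1\mapsto-e_1$ and $e_2\mapsto e_2+2e_1$ of $\Lambda$ are induced by diffeomorphisms of $P$.
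\end{itemize}
Every diffeomorphism of $T^3$ is isotopic to a linear one.
So we may speak of linear curves in $\partial P$, and we frame them by constant vector fields.

\begin{lem}\label{lem:disks}
Let $\alpha\in\Lambda$ be primitive.
After a diffeomorphism of $P$, it is $e_2$ or $e_1+e_2$.
Two parallel linear curves in the class $\alpha$ bound disjoint disks in $P$ whose relative Euler numbers add up to $0$.
\end{lem}

\begin{proof}
The first statement follows from (P2) and the Euclidean algorithm.
For $e_2$, take two parallel normal disks of the sphere $\{z_2=0\}$. Both have Euler number $0$.
For $e_1+e_2$, take the two components of $P\cap\{z_1=z_2\}$.
Each meets its image under a small rotation of $z_2$ transversely in one point, so it has Euler number $\pm1$.
The reflection $h\mapsto-h$ exchanges them, so the signs are opposite.
\end{proof}

A \emph{twin decomposition of $X$ over $M$} is a splitting $X=P\cup B$, where $p:B\to M$ is a principal circle bundle over a compact 3-manifold with torus boundary, and $p_*:\Lambda\to H_1(\partial M)$ is an isomorphism.

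\begin{lem}\label{lem:decomp}
$(1)$ Let $Z\to Y$ be a principal circle bundle, $\ell\subset Z$ a loop, and $K$ a knot homotopic to the projection of $\ell$.
Then any surgery on $\ell$ has a twin decomposition over the exterior of $K$.

$(2)$ If $X$ has a twin decomposition over a solid torus, then $X$ is obtained from $S^1\times S^3$ by surgery on a loop.
\end{lem}

\begin{proof}
(1) Homotopic loops in a 4-manifold are isotopic, so we may assume that $\ell$ is a section over $K$.
Apply (P1) to the preimage of $\nu(K)$.

(2) By Lemma \ref{lem:disks}, we may assume that the meridian of the solid torus is $p_*(e_2)$ or $p_*(e_1+e_2)$.
Then Dehn filling along $p_*(e_1)$ gives $S^3$.
If we replace $P$ by $T^2\times D^2$ as in (P1), we obtain a principal circle bundle over this $S^3$, that is, $S^1\times S^3$.
\end{proof}

\nbf{Claspers.}
We recall Habiro's calculus \cite{H}.
A \emph{tree} of degree $k$ for $K$ is a strict tree clasper.
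It is an embedded disk made of $k+1$ disks which meet $K$ (the leaves), joined by bands (the edges) in the pattern of a unitrivalent tree.
It is \emph{simple} if each leaf meets $K$ once.
We write $K^T$ for the result of surgery on a tree, or a disjoint union of trees, $T$.
Surgeries on simple trees of degree $k$ generate the $C_k$-equivalence. The $C_1$-equivalence is homotopy.
\begin{itemize}
\item[(C1)] Choose a leaf of $T$ as the root.
Surgery on $T$ band-sums the strands through the root with a $0$-framed knot $\lambda_T$ in a ball around $T$, and leaves the other strands fixed.
The knot is defined inductively.
A leaf gives its boundary, and a trivalent vertex gives the boundary of the plumbing of two annuli along the knots given by its two branches.
So $\lambda_T$ is an iterated commutator of the boundaries of the other $k$ leaves \cite{H,CT}.
\item[(C2)] Let $T$ be a disjoint union of simple trees of degree $k$.
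The $C_{k+1}$-class of $K^T$ does not change when an edge passes through $K$ or an edge, when an edge gets a full twist, when a leaf slides past a leaf of another tree, or when we delete two parallel trees which differ by a half twist of an edge \cite[Theorems 4.3 and 4.7]{H}.
\item[(C3)] Let a tree of degree $k$ have a leaf which meets $K$ twice.
Up to $C_{k+1}$-equivalence, it can be replaced by the two trees obtained by splitting that leaf in half \cite{H,MY}.
\end{itemize}

\section{Log transformations and the two moves}

In this section, we prove that the two moves do not change the 4-manifold.

Let $E$ be a disk, and let $\Pi$ be obtained from $E$ by removing the interiors of disjoint disks $E_1,\dots,E_k\subset\operatorname{int}E$.
Let $Q$ be obtained from $S^1\times\Pi$ by attaching 3-dimensional 2-handles along the curves $\{0\}\times\partial E_i$.
Let $t_0,t_1,\dots,t_k$ be the Dehn twists about curves in $\operatorname{int}\Pi$ parallel to $\partial E,\partial E_1,\dots,\partial E_k$, and put $f=t_0^{n_0}\cdots t_k^{n_k}$.
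We extend $id\times f$ over $Q$ by the identity.

\begin{lem}\label{lem:planar}
If $n_0+n_i$ is even for every $i\ge1$, then $id\times f$ is isotopic to the identity of $Q$ relative to $\partial Q$.
\end{lem}

\begin{proof}
The manifold $Q$ is $S^1\times E$ with $k$ open balls removed, each of the form $(\text{arc})\times E_i$.
By rotating subdisks of $E$, we obtain an isotopy from the identity to $id\times f$ on $S^1\times E$, relative to the boundary.
It moves the balls along a loop of embeddings, and it suffices to show that this loop is null-homotopic.

The space of embeddings of $k$ balls is weakly equivalent to the space of $k$ distinct framed points.
Since the dimension is three, its fundamental group is $(\pi_1(S^1\times E)\times\pi_1(SO(3)))^k$.
The center of each ball stays in one disk $\{pt\}\times E$, and the frame of the $i$-th ball rotates $n_0+n_i$ times.
Hence the loop is trivial.
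\end{proof}

\begin{prop}\label{prop:moves}
Suppose that $X$ has a twin decomposition over the exterior of a knot $K\subset Y$.
If $K\sim K'$, then $X$ has a twin decomposition over the exterior of $K'$.
\end{prop}

\begin{proof}
Let $X=P\cup B$ and $p:B\to M$ be the decomposition.
It suffices to treat one move.
Let $\alpha\in\Lambda$ project to the meridian of $K$.

\nbf{Step 1.} We find a framed disk.
The surface $D_{1/2}\cap M$ is a pair of pants.
Choose a section of $p$ over it which restricts to linear curves in the classes $\pm\alpha$ over the two meridians.
After an isotopy of the gluing map, these curves bound the two disks of Lemma \ref{lem:disks}.
The section and the two disks form an embedded disk $\Delta\subset X$.

The generator of the circle action is normal to the section, and it gives the constant framing on the two linear curves.
The two Euler numbers cancel.
Therefore the framing of $\partial\Delta$ given by the circle action extends over $\Delta$.

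Contracting the slab along itself, we may assume that it is as thin as we like.
Then two disjoint parallel copies $\Delta_0,\Delta_1$ of $\Delta$ have their boundaries over $\partial D_0,\partial D_1$, and lie in the union of $P$ and the preimage of the slab.

\nbf{Step 2.} We find a hypersurface.
For move (I), let $\Pi$ be an outer collar of $D_{1/2}$, and use the disk $\Delta$.
For move (II), let $\Pi=E\setminus\operatorname{int}(D_0\cup D_1)$, and use $\Delta_0$ and $\Delta_1$.
In both cases $\Pi\subset M$, and the disks meet $p^{-1}(\Pi)$ only in their boundaries.
Trivialize $p^{-1}(\Pi)=S^1\times\Pi$ so that these boundaries lie in $\{0\}\times\Pi$.
Thicken the disks by the framing of Step 1.
Together with $p^{-1}(\Pi)$, they form an embedded copy of $Q$.

\nbf{Step 3.} Cut $X$ along $Q$ and reglue by $id\times f$, where $f$ is as in Lemma \ref{lem:planar}.
By that lemma, the result is diffeomorphic to $X$.
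On the other hand, the regluing is equivariant and is supported in $p^{-1}(\Pi)$.
So the result has a twin decomposition over the manifold obtained by regluing $M$ along $\Pi$ by $f$, that is, by Dehn surgeries on the twisting curves.

For move (I), take $f=t_0^{\pm2}$. This gives $\mp1/2$-surgery on $\partial D_{1/2}$.
For move (II), take $f=t_0^{\pm1}t_1t_2^{-1}$.
The surgeries given by $t_1$ and $t_2^{-1}$ cancel by the annulus twist along $\partial D\times[0,1]$.
There remains $\mp1$-surgery on $\partial E$.
In both cases we obtain the exterior of $K'$.
\end{proof}

\section{Bands and annulus twists}

Let $J$ be a link in $Y$, and $b$ a band attached to $J$ such that band surgery gives a knot $J_b$.
Fix a trivialization of $TY$.
A band is a framed arc, so it defines a path in $SO(3)$.
Two bands with the same ends have the \emph{same parity} if these paths are homotopic relative to the endpoints.
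A full twist changes the parity.
The parity is not changed by a crossing change of the band, or by a band sum with a $0$-framed knot inside a ball.

\begin{lem}\label{lem:band}
Let $b$ and $b'$ have the same ends and the same parity.
If their cores are homotopic in $Y\setminus J$ relative to the endpoints, then $J_b\sim J_{b'}$.
\end{lem}

\begin{proof}
The cores are related by isotopies and self-crossing changes.
A self-crossing change is given by a full twist along a small disk $E$ which meets the band in two arcs.
The part of the band between these arcs thickens to a slab, so this is move (II).
It also adds a full twist to each of the two pieces of the band, so the parity is preserved.
Once the cores agree, the bands differ by an even number of full twists, which we remove by move (I).
\end{proof}

Now let $K$ be an oriented knot with exterior $M$, and put $G=\pi_1(M)$.
Fix a meridian $m$ and a commuting longitude $l$.
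By a \emph{meridian} we mean a conjugate of $m$, and $N$ is the subgroup which the meridians generate.
Let $R$ be the normal closure of the following elements, where $a,a'$ are meridians, $h\in G$ and $\epsilon=\pm1$:
\begin{align}
&[(aa'^{\epsilon})^2,\,a],\tag{R1}\\
&[s,\,hsh^{-1}],\qquad s=aa'^{-1}.\tag{R2}
\end{align}

Fix a small circle $U\subset\operatorname{int}\nu(K)$ which links $K$ once.
A \emph{clasp band} is a band from $K$ to $U$ which meets $\nu(K)$ in two fixed radial strips near each other.
Write $K_b=(K\cup U)_b$.
Every crossing change of $K$ gives a knot isotopic to some $K_b$.
Two clasp bands differ by an element of $G$.

\begin{lem}\label{lem:twist}
If two clasp bands $b,b'$ have the same parity and differ by an element of $R$, then $K_b\sim K_{b'}$.
\end{lem}

\begin{proof}
It suffices to multiply $b$ by a conjugate of one relator or of its inverse.
Choose arcs from a base point to $K$ which represent $a$ and $a'$.
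Thicken their union to a disk $D$ which meets $K$ twice.
We choose the signs of the intersections by a half twist of $D$.

For (R1), put $E=D$ and $n=\pm2$, so that $\partial E=aa'^{\epsilon}$.
Let $\delta\subset E$ be a proper arc which separates the two points of $K$.
For (R2), thicken $D$ to a slab with $\partial D=s$, and join $D_0$ to $D_1$ by a band along $h$ outside the slab.
This gives a disk $E$ with $\partial E=s\cdot hs^{-1}h^{-1}$.
Put $n=\pm1$, and let $\delta\subset E$ be a proper arc which separates $D_0$ from $D_1$.
Closing $\delta$ up along $\partial E$, we regard it as the loop $a$ in the first case and $s$ in the second.

Take a thin product $E\times[0,1]$.
Its union with the slab meets $M$ in a regular neighborhood of a graph, so paths in $M$ can be homotoped off it.
By Lemma \ref{lem:band}, we may assume that $b$ begins with a path $u$ in any prescribed class, then runs along $\delta\times\{1/2\}$, and is otherwise disjoint from this union.

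Give $K_b$ an $n$-fold twist along $E\times\{0\}$ and the opposite twist along $E\times\{1\}$.
These disks and their slabs avoid $b$, so both operations are moves (I), or both are moves (II).
Their composition is an annulus twist along $\partial E\times[0,1]$.
It fixes $K\cup U$, and multiplies $b$ by
\[u\,[(\partial E)^n,\delta]\,u^{-1}.\]
The new band is isotopic to $b$ if we forget $K$, so the parity is unchanged.
As $u$ and the sign of $n$ vary, we obtain all conjugates of the relator and of its inverse.
\end{proof}

\begin{lem}\label{lem:nilpotent}
The image of $N$ in $G/R$ is nilpotent.
If $\pi_1(Y)$ is generated by $K$ and one more element, then $\gamma_4(N)\subset R$.
If $Y=S^3$, then $G/R$ is generated by $m$.
\end{lem}

\begin{proof}
We work in $G/R$ and keep the same letters.
Let $A$ be generated by all $aa'^{-1}$, so that $N=A\langle m\rangle$.
If $g_1,\dots,g_n$ generate $G$, then $A$ is the normal closure of the elements $[m,g_i]$.
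By (R2), each of them has an abelian normal closure.
So $A$ is nilpotent by Fitting's theorem \cite[5.2.8]{R}.

Let $t$ be conjugation by $m$ on $A/[A,A]$, written additively.
This group is generated by the elements $v=a'm^{-1}$.
Apply (R1) with $a=m$.
For $\epsilon=-1$ we obtain $2(t-1)v=0$.
For $\epsilon=1$ we have $(ma')^2=(tv+t^3v)\,m^4$, and so $(t-1)(t^2+1)v=0$.
Hence
\[(t-1)^3=(t-1)(t^2+1)-2t(t-1)=0.\]
Thus $\gamma_4(N)\subset[A,A]$.
Since $A$ and $N/[A,A]$ are nilpotent, so is $N$, by Hall's criterion \cite[5.2.10]{R}.

A nilpotent group which is the normal closure of one element is cyclic.
This proves the last statement, since $G=N$ for $S^3$.
For the second, we have $G=N\langle l,z\rangle$ for some $z$.
Let $A_0$ be the normal closure of $[m,z]$, which is abelian.
Modulo $A_0$, the element $m$ commutes with $l$ and $z$, so every meridian is conjugate to $m$ within $N$.
Therefore $N/A_0$ is cyclic and $A=A_0$.
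It follows that $[A,A]=1$ and $\gamma_4(N)=1$.
\end{proof}

\begin{lem}\label{lem:local}
For any knots $K\subset Y$ and $K'\subset S^3$, we have $K\#K'\sim K$.
\end{lem}

\begin{proof}
Each move avoids some subarc of the knot, where we can form the connected sum.
So it suffices to show that every knot in $S^3$ is equivalent to the unknot.

Let $K_b$ be obtained from a knot $K\subset S^3$ by a crossing change.
By Lemmas \ref{lem:twist} and \ref{lem:nilpotent}, we may assume that $b$ differs from the shortest clasp band by a power of $m$ and some twists.
We remove this power by rotating the foot of $b$ around $K$.
Then $K_b$ is the connected sum of $K$ and a twist knot, the band sum of the Hopf link along a short twisted band.
By move (I) we make the twist knot trivial or a trefoil, and one more move (I) unknots the trefoil.
So $K_b\sim K$.
\end{proof}

\section{A sufficient condition for knots to be equivalent}

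\begin{thm}\label{thm:homotopy}
Let $K$ be a knot in a closed oriented 3-manifold $Y$.
Suppose that $K$ generates $H_1(Y)$, and that $\pi_1(Y)$ is generated by $K$ and one more element.
If $K'$ is homotopic to $K$, then $K'\sim K$.
\end{thm}

\begin{proof}
The hypothesis depends only on the homotopy class.
We prove by downward induction on $k$ that $C_k$-equivalent knots in this class are equivalent under $\sim$.
The case $k=1$ is the theorem.
Below, $K$ denotes any knot in the class.

\nbf{Claim 1.} The assertion holds for $k=5$.

\medskip
Let $T$ be a simple tree of degree $5$.
Choose two leaves adjacent to the same trivalent vertex, and take one of them as the root.
By (C1), $\lambda_T$ is the boundary of a plumbing of two annuli.
One of them follows a meridian of $K$.
The other follows a $0$-framed knot $\lambda$, which is a commutator of four meridians.
Thus $\lambda_T$ consists of two parallel meridians $U_1,U_2$ joined by a band $b$ along $\lambda$.

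Let $K_0$ be the band sum of $K$ and $U_1$, along the band which joins $K$ to $\lambda_T$.
Then $K_0$ is homotopic to $K$, and $K^T=(K_0)_b$ with $U=U_2$.
If we replace $\lambda$ by a small $0$-framed unknot, we obtain a clasp band $b_0$ with $(K_0)_{b_0}=K$.
The bands $b$ and $b_0$ have the same parity and differ by a commutator of four meridians of $K_0$.
By Lemmas \ref{lem:twist} and \ref{lem:nilpotent}, $K^T\sim K$.
This proves Claim 1.

\medskip
Now let $1\le k\le4$, and assume the assertion for $k+1$.
Let $\mathcal A$ be the abelian group generated by the simple trees of degree $k$ for $K$, modulo the moves in (C2), where a half twist of an edge changes the sign.
By (C2) and the induction hypothesis, each $w\in\mathcal A$ determines a knot $K^w$ up to $\sim$.
The set
\[\mathcal N=\{w\in\mathcal A\mid K^{v+w}\sim K^v\text{ for all }v\in\mathcal A\}\]
is a subgroup. We have to prove that $\mathcal A/\mathcal N=0$.

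Put $\pi=\pi_1(Y)$, with base point on $K$.
Let $\kappa$ be the class of $K$, and choose $z$ with $\pi=\langle\kappa,z\rangle$.
Fix an abstract tree with leaves $0,\dots,k$ and with cyclic orders at its trivalent vertices.
Given a simple tree of this shape, choose a path from the base point to it.
Continue this path through the tree to the $i$-th leaf, and go backward along $K$ to the base point.
This gives a \emph{label} $x_i\in\pi$.
Another choice of the path multiplies all labels on the left by one element.
The class of the tree in $\mathcal A$ is determined by the labels, the order of the leaves along $K$, and the product of the signs of the intersections of the leaves with $K$.

Let $i$ and $j$ be two leaves which are consecutive along $K$, and fix all the other data.
Let $F(x,y)\in\mathcal A/\mathcal N$ be the class with $x_i=x$ and $x_j=y$ in which $i$ precedes $j$, and with positive product of signs.
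Let $F'(x,y)$ be the same class with $j$ preceding $i$.

\nbf{Claim 2.} We have $8F(x,y)=0$. For every $g\in\pi$, the following hold in $\mathcal B=(\mathcal A/\mathcal N)\otimes\Z/2$:
\begin{align}
F(x,y)+F(x,yg)+F'(xg,y)+F(xg,yg)&=0,\label{eq:par}\\
F(x,y)+F(x,yg)+F'(xg,y)+F'(xg,yg)&=0.\label{eq:anti}
\end{align}

Take two points $q<q'$ in the interval of $K$ reserved for $i$ and $j$, and join them by an arc which represents $g$.
By an isotopy, pull $K$ together along this arc, so that short pieces near $q$ and $q'$ become the two edges of a band $\beta$.
We can make the edges parallel or antiparallel.
We have $K=J_\beta$ for a link $J$.

Let $T$ be a tree whose leaves $i$ and $j$ each encircle $\beta$, with $i$ preceding $j$ along the edge at $q$.
Its other leaves are the given simple ones.
We choose the edges of $T$ so that the labels of $i$ and $j$ on the edge at $q$ are $x$ and $y$.
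Then the labels on the edge at $q'$ are $xg$ and $yg$.

Apply (C1) with root $i$.
Surgery on $T$ band-sums $\beta$ with $\lambda_T$.
The boundary of the leaf $j$ is null-homotopic in the complement of $J$, within the ball around $T$.
Hence so is $\lambda_T$, and Lemma \ref{lem:band} gives $K^T\sim K$.
(For a strand instead of a band, this observation is in \cite{FY}.)
Any $v\in\mathcal A$ is represented by trees away from $T$ and $\beta$, so the same argument gives $(K^v)^T\sim K^v$.

By (C3), $T$ splits into four simple trees, and their sum lies in $\mathcal N$.
Along the edge at $q'$, the leaf $i$ precedes $j$ if the edges are parallel, and follows $j$ otherwise.
This gives \eqref{eq:par} and \eqref{eq:anti}.

In the parallel case the four trees have the same sign.
For $g=1$ we obtain $3F(x,y)+F'(x,y)=0$ in $\mathcal A/\mathcal N$.
Exchanging $i$ and $j$ gives $3F'(x,y)+F(x,y)=0$.
Therefore $8F(x,y)=0$, which proves Claim 2.

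\nbf{Claim 3.} $\mathcal B=0$.

\medskip
By \eqref{eq:par} and \eqref{eq:anti}, $F=F'$ in $\mathcal B$.
So the order of the leaves is irrelevant, and for the fixed shape we obtain a function
\[\Phi:\pi^{k+1}\longrightarrow\mathcal B\]
of the labels. It has the following properties.
\begin{itemize}
\item[(a)] $\Phi(gx_0,\dots,gx_k)=\Phi(x_0,\dots,x_k)$.
\item[(b)] $\Phi$ is unchanged by $x_i\mapsto x_i\kappa$. To see this, make $i$ the last leaf and slide it past the base point.
\item[(c)] For $i\ne j$, the change of $\Phi$ under $x_i\mapsto x_iz$ is invariant under $x_j\mapsto x_jz$. This is \eqref{eq:par} with $g=z$.
\item[(d)] $\Phi(1,\dots,1)=0$. Indeed, this tree can be moved into a small ball which meets $K$ in a trivial arc, and then Lemma \ref{lem:local} applies.
\end{itemize}
Since $\kappa$ and $z$ generate $\pi$, (b) and (c) show that the change of $\Phi$ under $x_i\mapsto x_iz$ depends only on $x_i$.
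Changing the variables one generator at a time, and using (d), we obtain
\[\Phi(x_0,\dots,x_k)=\varphi_0(x_0)+\dots+\varphi_k(x_k),\qquad\varphi_i(1)=0.\]
By (a), $\sum_i\varphi_i(g)=0$ and $\varphi_i(gx)+\sum_{j\ne i}\varphi_j(g)=\varphi_i(x)$.
Hence each $\varphi_i:\pi\to\mathcal B$ is a homomorphism.
It kills $\kappa$ by (b), and $\kappa$ generates $H_1(Y)$.
So $\varphi_i=0$ and $\Phi=0$.
The shape was arbitrary, and Claim 3 follows.

\medskip
The group $\mathcal A/\mathcal N$ is divisible by $2$ by Claim 3, and is annihilated by $8$ by Claim 2.
Therefore it is zero, and the induction is complete.
\end{proof}

\section{Genus two splittings and Scharlemann's manifolds}

Let $H$ be a genus two handlebody.
For a non-separating curve $r\subset\partial H$, let $M(r)$ be obtained by attaching a 2-handle along $r$.
Its boundary is a torus, and $H_1(M(r),\partial M(r))=0$ if and only if $r$ is primitive in $H_1(H)$.

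\begin{prop}\label{prop:genus2}
Suppose that $X$ has a twin decomposition over $M(r)$, where $r$ is primitive in $H_1(H)$.
Then $X$ is obtained from $S^1\times S^3$ by surgery on a loop.
\end{prop}

\begin{proof}
Put $x=[r]\in H_1(\partial H)$.
Call two curves in the class $x$ \emph{adjacent} if they bound disks in a common handlebody $V$ with $\partial V=\partial H$.

\nbf{Step 1.} If $X$ has a twin decomposition over $M(r)$ and $r'$ is adjacent to $r$, then it has one over $M(r')$.

Put $Y=H\cup V$.
Cutting $V$ along the disks bounded by $r$ and $r'$ gives solid tori, with cores $K$ and $K'$.
The exteriors of these knots in $Y$ are $M(r)$ and $M(r')$.
Both knots are primitive elements of $\pi_1(V)$.
Both generate the kernel of the intersection with $x$ on $H_1(V)$.
By Nielsen's theorem, homologous primitive elements of a free group of rank two are conjugate \cite[Section 3.5]{MKS}.
So $K$ and $K'$ are homotopic, with suitable orientations.

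The group $\pi_1(Y)$ is generated by $K$ and one more element of $\pi_1(V)$.
Moreover $H_1(Y)/\langle K\rangle=H_1(M(r),\partial M(r))=0$.
Now Theorem \ref{thm:homotopy} and Proposition \ref{prop:moves} apply.

\nbf{Step 2.} Any two curves in the class $x$ are joined by a chain of adjacent curves.

A \emph{basic cycle} for $x$ is an expression $x=\sum k_ic_i$, where $k_i>0$ and the $c_i$ are disjoint oriented curves with linearly independent homology classes.
Basic cycles are the vertices of the complex of cycles, which is contractible \cite{BBM}.
In particular, any two are joined by a sequence of distinct basic cycles in which consecutive ones are supported in a common multicurve.

Each of these multicurves contains two non-isotopic non-separating curves.
In genus two, such curves form a cut system.
Hence the multicurve bounds disks in a unique handlebody.
Consider two consecutive multicurves and the basic cycle which they share.
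If it has two curves, then the two handlebodies coincide.
Otherwise it is a single curve in the class $x$, which bounds a disk in both.
This gives the chain.

\nbf{Step 3.} There is a curve $r_0$ in the class $x$ such that $M(r_0)$ is a solid torus.

Since $r$ is primitive in $H_1(H)$, there is a meridian system $a_1,a_2$ of $H$ with $a_1\cdot x=1$ and $a_2\cdot x=0$.
Take a curve $c$ which meets $a_1$ once, positively, and misses $a_2$.
Then $M(c)$ is a solid torus, and $x-[c]$ lies in the span of $a_1$ and $a_2$.
Dehn twists about $a_1$ and about a band sum of $a_1$ and $a_2$ extend over $H$.
A product of them takes $c$ to a curve $r_0$ in the class $x$.

\medskip
By Steps 1--3, $X$ has a twin decomposition over a solid torus.
Lemma \ref{lem:decomp}(2) completes the proof.
\end{proof}

\begin{thm}\label{thm:main}
Let $Y=H\cup V$ be a genus two Heegaard splitting of a closed oriented 3-manifold.
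Let $\gamma$ be a primitive element of $\pi_1(V)$ which generates $H_1(Y)$.
Let $Z\to Y$ be a principal circle bundle and $\ell\subset Z$ a loop whose projection is homotopic to $\gamma$.
Then surgery on $\ell$, with either framing, gives a manifold which is also obtained from $S^1\times S^3$ by surgery on a loop.
\end{thm}

\begin{proof}
Every automorphism of $\pi_1(V)$ is induced by a diffeomorphism of $V$.
So $\gamma$ is represented by the core of the solid torus obtained by cutting $V$ along a disk, with boundary $r$ say.
The exterior of this knot is $M(r)$, and $H_1(M(r),\partial M(r))=H_1(Y)/\langle\gamma\rangle=0$.
Apply Lemma \ref{lem:decomp}(1) and Proposition \ref{prop:genus2}.
\end{proof}

A loop in $S^1\times S^3$ is determined by its degree $d$, and the first homology of the surgered manifold is $\Z/d$.
For $d=\pm1$ we obtain $S^4$.
For $d=0$ we obtain the connected sum of $S^1\times S^3$ and an $S^2$-bundle over $S^2$.
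This justifies the examples in the introduction.

\begin{thm}\label{thm:sch}
Every Scharlemann's manifold is diffeomorphic to $S^1\times S^3\,\#\,S^2\times S^2$ if it is spin, and to $S^1\times S^3\,\#\,\mathbb{CP}^2\,\#\,\overline{\mathbb{CP}}{}^2$ otherwise.
\end{thm}

\begin{proof}
Let $X$ be obtained by surgery on $\{pt\}\times\gamma\subset S^1\times\Sigma$.
The manifold $\Sigma$ is Seifert fibered over $S^2(2,3,5)$.
The singular fiber $c_n$ of multiplicity $n\in\{2,3,5\}$ has order $2n$ in the binary icosahedral group $\pi_1(\Sigma)$, and every element is conjugate to a power of one of these fibers.
So, up to conjugation and inversion, $\gamma=c_n^j$ with $1\le j<n$.

Let $W$ be a fibered neighborhood of $c_n$.
The Seifert invariants of $\Sigma$ are $(2,1)$, $(3,1)$, $(5,1)$ up to orientation.
So we can choose coordinates on $\partial W$ in which a regular fiber is $(0,1)$ and the meridian of $W$ is $(n,1)$.
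Let $K\subset\partial W$ be the curve $(n-j,1)$.
It has winding number $j$ in $W$, so it represents $\gamma^{\pm1}$.
By Lemma \ref{lem:decomp}(1), $X$ has a twin decomposition over the exterior $M$ of $K$.

Surgery on $K$ with coefficient $\pm1$ relative to $\partial W$ reglues $W$ by a Dehn twist about $K$.
For one of the signs, the new meridian is
\[(n,1)-j\,(n-j,1).\]
For $n\in\{2,3,5\}$ and $1\le j<n$, we have $n-j(n-j)=\pm1$.
So the new meridian meets a regular fiber once.
The surgered manifold $Y$ has only two singular fibers, and hence it has a Heegaard splitting of genus one.

Let $K^*\subset Y$ be the core of the filling of $M$.
We have $H_1(Y)/\langle K^*\rangle=H_1(M,\partial M)=0$, so $K^*$ generates the cyclic group $\pi_1(Y)$.
By (P1), $X$ is obtained by surgery on a loop in a principal circle bundle over a filling of $M$, but that filling need not be $Y$.
We therefore apply Theorem \ref{thm:homotopy} to $K^*$ directly.

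Stabilize the splitting of $Y$ to $H\cup V$, so that $\pi_1(V)$ has a basis $c,u$, where $c$ generates $\pi_1(Y)$ and $u$ is trivial in $Y$.
Then $K^*$ is homotopic to a primitive element $c^iu$.
As in the proof of Theorem \ref{thm:main}, this element is represented by a knot with exterior $M(r)$, where $r$ is primitive in $H_1(H)$.
By Theorem \ref{thm:homotopy} and Proposition \ref{prop:moves}, $X$ has a twin decomposition over $M(r)$.
By Proposition \ref{prop:genus2}, $X$ is obtained from $S^1\times S^3$ by surgery on a loop.
Since $H_1(X)=\Z$, this loop has degree $0$.
\end{proof}

\section{Two questions}

We have not settled the case of an arbitrary homology sphere.

\begin{ques}
Let $Y$ be a homology sphere and $\gamma$ any normal generator of $\pi_1(Y)$.
Does the conclusion of Theorem \ref{thm:main} hold?
\end{ques}

The genus two hypothesis enters twice.
In Theorem \ref{thm:homotopy}, we use that one element generates $\pi_1(Y)$ together with the knot.
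In Proposition \ref{prop:genus2}, we use that the 2-handle can be standardized within its homology class.
In higher genus, the second point becomes a problem about presentations of the trivial group.

Nakanishi conjectured that every knot in $S^3$ is unknotted by 4-moves \cite[Problem 1.59]{Ki}.
By Lemma \ref{lem:local}, his conjecture is equivalent to an affirmative answer to the following.

\begin{ques}
For knots in $S^3$, is move {\rm(II)} realized by a sequence of moves {\rm(I)}?
\end{ques}

\end{document}
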